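\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\SL}{\mathrm{SL}_2}

\begin{document}

\title{Recurrent geodesic flows without periodic geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every dimension $n\geq 5$ we construct a complete Riemannian manifold on which almost every geodesic is recurrent, but no geodesic is periodic, or even bounded. It has bounded curvature, contains a geodesic flower with two petals, and is an infinite cyclic covering of a manifold of finite volume. Thus Poincar\'e recurrence alone cannot answer Bangert's question on periodic geodesics in manifolds of finite volume.

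We also show that in every dimension $n\geq 3$ there are complete manifolds of volume one without periodic geodesics shorter than any prescribed length.
\end{abstract}

\maketitle

\section{Main results.}

All geodesics in this paper are non-constant and have unit speed. We study the following class of manifolds.

\begin{definition}
Let $M$ be a complete Riemannian manifold. A geodesic $c:\R\to M$ is \emph{recurrent} if $\dot c(0)$ is a limit point of $\dot c(\tau)$ both as $\tau\to+\infty$ and as $\tau\to-\infty$. We say that $M$ has a \emph{recurrent geodesic flow} if almost every unit tangent vector, with respect to the Liouville measure, generates a recurrent geodesic.
\end{definition}

On such a manifold almost every geodesic comes arbitrarily close to closing up. By the Poincar\'e recurrence theorem the class contains all complete manifolds of finite volume. For these V.~Bangert asked the following (see \cite{BM}).

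\begin{question}\label{q}
Does every complete Riemannian manifold of finite volume contain a periodic geodesic?
\end{question}

The answer is positive for closed manifolds by the Lyusternik--Fet theorem, and for surfaces by the work of G.~Thorbergsson \cite{T} and Bangert \cite{B}. It is unknown in every dimension $n\geq 3$.

Recurrence is the most visible reason to expect a positive answer. The usual way to exclude periodic geodesics from a non-compact manifold is to provide it with a strictly convex function. But a convex function is constant along every recurrent geodesic, so on a manifold with a recurrent geodesic flow all convex functions are constant (cf.\ \cite{CMS}). One may therefore hope that recurrence by itself forces a periodic geodesic. Our main result says that it does not.

Recall that a \emph{geodesic flower} is a finite family of geodesic loops, called petals, with a common base point, such that the unit vectors along which the ends of the loops leave this point add up to zero.

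\begin{theorem}\label{main}
For every $n\geq 5$ there exists a complete, connected, real-analytic Riemannian manifold $M^n$ of bounded sectional curvature such that:
\begin{enumerate}
\item $M$ has no periodic geodesics. Moreover, no geodesic $c:\R\to M$ is contained in a compact set.
\item The geodesic flow of $M$ is recurrent.
\item $M$ is an infinite cyclic Riemannian covering of a complete manifold $N$ of finite volume.
\item $M$ contains a geodesic flower with two petals.
\end{enumerate}
\end{theorem}

In particular, $N$ is a complete manifold of finite volume and bounded curvature on which no periodic geodesic is homologous to zero. The volume of $M$ is infinite, and $N$ does have periodic geodesics (see the remark in Section 3). So Theorem \ref{main} does not settle Question \ref{q}. It shows that a positive answer must use more about finite volume than the recurrence it implies, and that the same holds for the weaker problem of finding a bounded geodesic.

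For surfaces there is also a quantitative answer to Question \ref{q}. C.~Croke \cite{C} bounded the length of a shortest periodic geodesic on a complete surface by a constant times the square root of the area, and I.~Beach and R.~Rotman \cite{BR} improved the constant in the non-compact case. Our second result shows that this form of the question has a negative answer in all higher dimensions.

\begin{theorem}\label{short}
For every $n\geq 3$ and every $L>0$ there exists a complete Riemannian metric on $\R\times T^{n-1}$ of volume $1$, with sectional curvature in $[-1,1]$, that has no periodic geodesic of length $\leq L$.
\end{theorem}

Few existence results are known for non-compact manifolds of dimension $n\geq 3$. The theorems of V.~Benci and F.~Giannoni \cite{BG} and of L.~Asselle and M.~Mazzucchelli \cite{AM} assume that the free loop space has enough homology and that the geometry at infinity is controlled. G.~R.~Chambers, Y.~Liokumovich, A.~Nabutovsky and R.~Rotman \cite{CLNR} found a geodesic flower on every complete manifold with locally convex ends, and conjectured that there is also a periodic geodesic. A.~Dey \cite{D} proved their conjecture under additional topological assumptions. When the volume is finite as well, Beach \cite{Be} bounded the length of a shortest flower in terms of the volume. We do not decide the conjecture of \cite{CLNR}. However, Theorem \ref{main} shows that a flower with only two petals does not imply the existence of a periodic geodesic, even when the geodesic flow is recurrent.

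Our construction has several known ingredients. The model space is a warped extension of the four-dimensional geometry $F^4$ (see \cite{W}). The action of the monodromy of a torus bundle on the momenta of geodesics is central in the example of A.~Bolsinov and I.~Taimanov \cite{BT}. Horocycle flows have been a standard source of recurrence without periodic orbits since G.~Hedlund \cite{H}; for surfaces of infinite area see \cite{K}. The point here is to make almost all geodesics of a Riemannian metric follow horocycles, and to make all the remaining geodesics unbounded. The properties of horocycles that we need are proved directly.

\section{A torus bundle with unwrapped cusps.}

The plan is as follows. The manifold $M$ will be a bundle of flat $2$-tori whose shape is governed by a point $z$ of the hyperbolic plane. A geodesic has a conserved momentum $p$ along the tori. If $p=0$, an auxiliary coordinate $t$ is convex along the geodesic. If $p\neq0$, then $z$ typically drifts along a horocycle determined by $p$. We choose the fundamental group so that every horocycle is unbounded in the quotient, while almost every horocycle keeps returning.

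\subsection{The model space.}
Let $\HH=\{z=x+iy: y>0\}$, with the metric $g_{\HH}=y^{-2}(dx^2+dy^2)$. For $z\in\HH$ define an inner product $h_z$ on the plane $\R^2$ with coordinates $w=(u,v)$ by
\begin{equation}\label{norm}
|w|_z^2=h_z(w,w)=\frac{|u-zv|^2}{y}=\frac{(u-xv)^2}{y}+yv^2 .
\end{equation}
It has determinant $1$, and $h_i$ is the standard inner product. The dual norm of a covector $p=p_1du+p_2dv$ is
\begin{equation}\label{dual}
|p|_z^2=yp_1^2+\frac{(p_2+xp_1)^2}{y}.
\end{equation}
The group $\SL(\R)$ acts on $\HH$ by M\"obius transformations and on $\R^2$ linearly. If the bottom row of $\gamma\in\SL(\R)$ is $(k,l)$, then $\gamma$ divides $u-zv$ by $kz+l$ and divides $y$ by $|kz+l|^2$. Hence
\begin{equation}\label{equiv}
|\gamma w|_{\gamma z}=|w|_z,\qquad |p|_{\gamma z}=|p\circ\gamma|_z .
\end{equation}

Put
\[
f(t)=2+\tanh t,\qquad a(t)=\frac1{\cosh t}.
\]
Thus $1<f<3$, $f'>0$ and $0<a\leq 1$. On $X=\R\times\HH\times\R^2\times\R^{n-5}$, with coordinates $(t,z,w,s)$, consider the real-analytic metric
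\begin{equation}\label{metric}
g=dt^2+f(t)^2\bigl(g_{\HH}+|ds|^2\bigr)+a(t)^2h_z(dw,dw).
\end{equation}
By \eqref{equiv}, the maps $(t,z,w,s)\mapsto(t,\gamma z,\gamma w+w_0,s+s_0)$ are isometries. They form a group $G=(\R^2\rtimes\SL(\R))\times\R^{n-5}$, which is transitive on every level set of $t$.

\begin{lemma}
The metric $g$ is complete and has bounded sectional curvature.
\end{lemma}

\begin{proof}
Along a geodesic $|\dot t|\leq 1$. So on a bounded time interval a geodesic stays in a slab $\{|t|\leq T\}$. This slab is the $G$-orbit of a compact set. Therefore all geodesics starting in it exist for a uniform positive time, and $g$ is complete.

The map $(t,z,w,s)\mapsto(t+t_0,z,w/a(t_0),s)$ pulls $g$ back to a metric of the form \eqref{metric} with the coefficients $f(t+t_0)$ and $a(t+t_0)/a(t_0)$. For $|t|\leq1$ these functions are bounded away from zero and bounded in $C^2$, uniformly in $t_0$. This bounds the curvature at the points $(t_0,i,0,0)$, and hence everywhere.
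\end{proof}

\subsection{The quotients.}
Let $\Gamma\subset\SL(\Z)$ be generated by
\[
A=\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad B=\begin{pmatrix}1&0\\2&1\end{pmatrix}.
\]
We use the following classical facts. The group $\Gamma$ is free on $A,B$, has finite index in $\SL(\Z)$, and projects isomorphically onto the level two congruence subgroup of $\mathrm{PSL}_2(\Z)$. It acts freely and properly on $\HH$, and $\Gamma\backslash\HH$ is a sphere with three cusps, of area $2\pi$. Every parabolic element of $\Gamma$ is conjugate in $\Gamma$ to a non-zero power of $A$, $B$ or $AB^{-1}$.

Define a homomorphism $\varphi:\Gamma\to\Z$ by $\varphi(A)=1$, $\varphi(B)=-1$, and let $\Gamma_0=\ker\varphi$. Since $\varphi(AB^{-1})=2$, we have
\begin{equation}\label{parab}
\varphi(\gamma)\neq0\quad\text{for every parabolic }\gamma\in\Gamma .
\end{equation}

Fix a positive integer $m$ such that the $m$th power of every element of $\SL(\Z)$ lies in $\Gamma$. To a primitive vector $e\in\Z^2$ we associate the parabolic element
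\begin{equation}\label{Te}
T_e\in\Gamma,\qquad T_e(w)=w+m\det(e,w)\,e .
\end{equation}
For $\gamma\in\Gamma$ we have $\gamma T_e\gamma^{-1}=T_{\gamma e}$. So $\varphi(T_e)$ depends only on the $\Gamma$-orbit of $e$.

For $\delta>0$ set
\[
N=\bigl((\delta\Z^2\rtimes\Gamma)\times\Z^{n-5}\bigr)\backslash X,\qquad
M=\bigl((\delta\Z^2\rtimes\Gamma_0)\times\Z^{n-5}\bigr)\backslash X .
\]
Both groups act freely and properly by isometries. The value of $\delta$ plays no role until Section 5, where it is chosen small. The map $M\to N$ is a regular covering with group $\Gamma/\Gamma_0=\Z$, and
\[
\operatorname{vol}N=2\pi\delta^2\int_{-\infty}^{\infty}f(t)^{n-3}a(t)^2\,dt<\infty .
\]
This proves part (3) of Theorem \ref{main}. Note also that the projection
\begin{equation}\label{proj}
M\longrightarrow\R\times(\Gamma_0\backslash\HH)
\end{equation}
given by $(t,z)$ is a bundle with compact fibres. In particular, it is a proper map.

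\section{Geodesics and their momenta.}

\subsection{Three types of geodesics.}
Let $c(\tau)=(t,z,w,s)(\tau)$ be a geodesic of $X$. Since translations of $w$ are isometries, the covector
\[
p=a(t)^2h_z(\dot w,\cdot)\in(\R^2)^*
\]
does not depend on $\tau$. We call it the \emph{momentum} of $c$. The \emph{vertical speed}
\[
\nu=a(t)|\dot w|_z=\frac{|p|_z}{a(t)}
\]
is a $G$-invariant continuous function on the unit tangent bundle of $X$. So it descends to the unit tangent bundle $SM$ of $M$. We call a covector $p$ \emph{irrational} if it does not vanish on any non-zero vector of $\Z^2$, and \emph{rational} otherwise.

If $p=0$, then $\dot w=0$, and the geodesic equation for $t$ reads
\begin{equation}\label{convex}
\ddot t=ff'\bigl(g_{\HH}(\dot z,\dot z)+|\dot s|^2\bigr)\geq0 .
\end{equation}

Suppose that $p\neq0$. Choose $\sigma\in\SL(\R)$ with $p\circ\sigma^{-1}=dv$. We call $\sigma z=x+iy$ and $\sigma w=(u,v)$ \emph{coordinates adapted to $p$}. In these coordinates $g$ is still given by \eqref{norm} and \eqref{metric}, while
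\begin{equation}\label{adapted}
p(w)=v,\qquad |p|_z^2=\frac1y .
\end{equation}
Let $\theta,\xi,\eta,\zeta$ be the momenta conjugate to $t,x,y,s$. As $p$ is constant, these variables satisfy Hamilton's equations for the function $H$ given by
\begin{equation}\label{ham}
2H=\theta^2+\frac{y^2(\xi^2+\eta^2)+|\zeta|^2}{f(t)^2}+\frac1{a(t)^2y},
\end{equation}
and $2H=1$ along $c$. The last term in \eqref{ham} equals $\nu^2$. Since $H$ does not depend on $x$, the number $\xi$ is constant along $c$. The equations for $x,y,\eta$ are
\begin{equation}\label{eqs}
\dot x=\frac{y^2\xi}{f^2},\qquad \dot y=\frac{y^2\eta}{f^2},\qquad
\dot\eta=-\frac{y(\xi^2+\eta^2)}{f^2}+\frac1{2a^2y^2}.
\end{equation}

\begin{definition}
A geodesic of $X$ is \emph{horizontal} if $p=0$, \emph{radial} if $p\neq0$ and $\xi=0$, and \emph{drifting} if $p\neq0$ and $\xi\neq0$.
\end{definition}

The condition $\xi=0$ says that $\dot z$ is a multiple of the hyperbolic gradient of the function $z\mapsto|p|_z^2$. So it does not depend on the choice of $\sigma$.

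\begin{lemma}\label{radial}
Along a radial geodesic $\int_{-\infty}^\infty\nu^2\,d\tau\leq12$.
\end{lemma}

\begin{proof}
When $\xi=0$, equations \eqref{eqs} give
\[
\frac{d}{d\tau}(y\eta)=\frac1{2a^2y}=\frac{\nu^2}2 .
\]
On the other hand $|y\eta|\leq f<3$ by \eqref{ham}.
\end{proof}

The next lemma says that a drifting geodesic follows an entire horocycle.

\begin{lemma}\label{drift}
Let $c$ be a drifting geodesic with momentum $p$. In coordinates adapted to $p$:
\begin{enumerate}
\item $1\leq y(\tau)\leq3/|\xi|$ for all $\tau$, and $t(\tau)$ is bounded;
\item $\tau\mapsto x(\tau)$ is a diffeomorphism of $\R$;
\item for every compact interval $I\subset(0,\infty)$ there is $D>0$ such that every point $z'\in\HH$ with $|p|_{z'}\in I$ is within hyperbolic distance $D$ of some $z(\tau)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each term in \eqref{ham} is at most $1$. Hence $y|\xi|\leq3$ and $a^2y\geq1$. As $a\leq1$, it follows that $y\geq1$. It also follows that $a(t)^2\geq|\xi|/3$, which bounds $t$. This proves (1). By \eqref{eqs}, $\dot x$ has constant sign and $|\dot x|\geq|\xi|/9$, which proves (2).

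Let $z'$ have adapted coordinates $x',y'$. By \eqref{adapted}, the condition $|p|_{z'}\in I$ bounds $|\log y'|$. Choose $\tau$ with $x(\tau)=x'$. The distance from $z(\tau)$ to $z'$ is $|\log y(\tau)-\log y'|$, and this is bounded by (1).
\end{proof}

\subsection{There are no bounded geodesics.}
We can now prove part (1) of Theorem \ref{main}.

\begin{proposition}\label{unbounded}
No geodesic $\R\to M$ is contained in a compact set. In particular, $M$ has no periodic geodesics.
\end{proposition}

\begin{proof}
Suppose that $\bar c:\R\to M$ is a geodesic in a compact set $K$, and let $c$ be a lift to $X$. There are four cases.

\smallskip\noindent
{\it Case 1. The geodesic $c$ is horizontal.} By \eqref{convex}, $t(\tau)$ is a bounded convex function on $\R$, so it is constant. As $ff'>0$, the same equation gives $\dot z=0$ and $\dot s=0$. Since also $\dot w=0$, the curve $c$ is constant, a contradiction.

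\smallskip\noindent
{\it Case 2. The geodesic $c$ is radial.} By Lemma \ref{radial} there are times $\tau_j$ with $\nu(\tau_j)\to0$. After passing to a subsequence, the velocities of $\bar c$ at these times converge in $SM$. The limit has zero vertical speed. It generates a geodesic that lies in $K$, being a limit of time shifts of $\bar c$. The lifts of this geodesic are horizontal, which contradicts Case 1.

\smallskip\noindent
{\it Case 3. The geodesic $c$ is drifting and $p$ is irrational.} The function
\[
\rho(z)=\min\{|e|_z:\ e\in\Z^2\setminus\{0\}\}
\]
is positive, continuous and $\SL(\Z)$-invariant. It descends to $M$, and so it has a positive lower bound along $c$. Since $p$ is irrational, there are vectors $e\in\Z^2$ for which $|p(e)|$ is positive and arbitrarily small. Let $(u,v)$ be the adapted coordinates of such a vector, so that $v=p(e)\neq 0$. By Lemma \ref{drift} there is $\tau$ with $x(\tau)=u/v$. Then \eqref{norm} gives
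\[
\rho(z(\tau))^2\leq|e|_{z(\tau)}^2=y(\tau)\,p(e)^2\leq\frac{3\,p(e)^2}{|\xi|}.
\]
The right-hand side can be made arbitrarily small, a contradiction.

\smallskip\noindent
{\it Case 4. The geodesic $c$ is drifting and $p$ is rational.} Choose a primitive $e\in\Z^2$ with $p(e)=0$. Then $p\circ T_e=p$. By \eqref{equiv}, $|p|_z$ takes the same value at all points $T_e^k\cdot i$, $k\in\Z$. By Lemma \ref{drift}(3), these points lie within a bounded distance of the curve $z(\tau)$. Hence their images in $\Gamma_0\backslash\HH$ lie in a compact set. But $\varphi(T_e)\neq0$ by \eqref{parab}. So these images are the translates of one point by infinitely many distinct deck transformations of the covering $\Gamma_0\backslash\HH\to\Gamma\backslash\HH$. This is impossible, as the deck group acts properly.
\end{proof}

\noindent
{\bf Remark.} Only Case 4 uses the passage from $N$ to $M$, and this passage is necessary. Let $t_0$ be a point where $fa^2$ is maximal, and define $y_0$ by $\delta\,a(t_0)\,y_0^{3/2}=2\sqrt2\,f(t_0)$. In the original coordinates consider the curve
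\[
t=t_0,\qquad z=r+iy_0,\qquad w=\bigl(\delta r^2/4,\ \delta r/2\bigr),\qquad s=0\qquad(r\in\R).
\]
It has constant speed, constant $\xi$, and constant momentum proportional to $dv$. The choices of $y_0$ and $t_0$ make it satisfy the geodesic equations for $y$ and $t$. The shift $r\mapsto r+2$ acts on it as $A$ followed by the translation of $w$ by $(\delta,\delta)$. So it projects to a periodic geodesic of $N$.

\section{Almost every geodesic returns.}

In this section we prove part (2) of Theorem \ref{main}. The main step is to find many elements of $\Gamma_0$ that move a given irrational covector by a bounded amount. We obtain them as products of two parabolic elements whose images under $\varphi$ cancel. Norms without a subscript are Euclidean.

\begin{lemma}\label{dirichlet}
For every irrational $p\in(\R^2)^*$ there exist a compact interval $I\subset(0,\infty)$ and infinitely many $\gamma\in\Gamma_0$ such that $|p\circ\gamma|\in I$.
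\end{lemma}

\begin{proof}
By Dirichlet's approximation theorem there are a constant $C$ and pairwise non-proportional primitive vectors $e_1,e_2,\ldots\in\Z^2$ with $|p(e_j)|\,|e_j|\leq C$. By \eqref{Te},
\[
p\circ T_{e_j}^{\pm1}=p\pm m\,p(e_j)\det(e_j,\cdot).
\]
Both covectors have norm at most $|p|+mC$. Their average is $p$, so at least one of them has norm at least $|p|$. Passing to a subsequence, we find one sign $\varepsilon\in\{1,-1\}$ such that
\[
|p|\leq|p\circ T_{e_j}^{\varepsilon}|\leq|p|+mC\qquad\text{for all }j .
\]

The group $\SL(\Z)$ is transitive on primitive vectors, so $\Gamma$ has finitely many orbits on them. Passing to a further subsequence and renumbering, we may assume that all $e_j$ lie in one orbit. Then $\varphi(T_{e_j})=\varphi(T_{e_1})$, and the elements
\[
\gamma_j=T_{e_j}^{\varepsilon}\,T_{e_1}^{-\varepsilon}
\]
belong to $\Gamma_0$. They are pairwise distinct. The covector $p\circ\gamma_j$ is obtained from $p\circ T_{e_j}^\varepsilon$ by a fixed invertible linear map. Hence its norm is bounded above and below by positive constants independent of $j$.
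\end{proof}

\begin{lemma}\label{returns}
Let $c$ be a drifting geodesic with irrational momentum, and $\bar c$ its projection to $M$. Then there is a compact set $K\subset M$ such that $\bar c(k)\in K$ for infinitely many $k\in\Z$.
\end{lemma}

\begin{proof}
Take distinct $\gamma_j\in\Gamma_0$ as in Lemma \ref{dirichlet}. By \eqref{equiv}, $|p|_{\gamma_j\cdot i}=|p\circ\gamma_j|\in I$. By Lemma \ref{drift}(3) there are times $\tau_j$ such that $z(\tau_j)$ is within distance $D$ of $\gamma_j\cdot i$. Since $\Gamma_0$ acts properly, the points $\gamma_j\cdot i$ leave every compact subset of $\HH$. Therefore $|\tau_j|\to\infty$.

In $\Gamma_0\backslash\HH$ all the points $z(\tau_j)$ are within distance $D$ of the image of $i$. The numbers $t(\tau_j)$ are bounded by Lemma \ref{drift}(1). As the map \eqref{proj} is proper, the points $\bar c(\tau_j)$ lie in a compact set. Its closed $1$-neighbourhood contains the points $\bar c(\lfloor\tau_j\rfloor)$.
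\end{proof}

It remains to apply a standard argument going back to E.~Hopf.

\begin{proposition}
The geodesic flow of $M$ is recurrent.
\end{proposition}

\begin{proof}
Let $\mu$ be the Liouville measure on $SM$, and let $\Phi$ be the time one map of the geodesic flow. In each tangent space of $X$ the vectors with rational momentum form a countable union of hyperplanes. For each fixed $p\neq0$, being radial is a non-trivial linear condition on $\dot z$. So Lemma \ref{returns} applies to almost every vector of $SM$. That is, for almost every $V\in SM$ some compact subset of $SM$ contains $\Phi^kV$ for infinitely many $k\in\Z$.

For an open set $O\subset SM$ let
\[
W=\{V\in O:\ \Phi^kV\notin O\text{ for all }k\geq1\}.
\]
The sets $\Phi^kW$, $k\in\Z$, are pairwise disjoint. As $\Phi$ preserves $\mu$, for every compact $K\subset SM$ we have
\[
\int_W\#\{k\in\Z:\Phi^kV\in K\}\,d\mu(V)=\sum_{k\in\Z}\mu(\Phi^kW\cap K)\leq\mu(K)<\infty .
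\]
Let $K$ run through a compact exhaustion of $SM$. We see that the orbit of almost every $V\in W$ visits every compact set only finitely many times. By the previous paragraph, $\mu(W)=0$.

A vector of $O$ whose forward orbit visits $O$ only finitely many times belongs to $\bigcup_{k\geq0}\Phi^{-k}W$, which is a null set. Letting $O$ run through a countable base of the topology, we conclude that almost every $V$ is a limit point of $\Phi^kV$ as $k\to+\infty$. The same argument applies to $\Phi^{-1}$.
\end{proof}

\section{A geodesic flower with two petals.}

The following proposition completes the proof of Theorem \ref{main}.

\begin{proposition}
If $\delta$ is sufficiently small, then $M$ contains a geodesic flower with two petals.
\end{proposition}

\begin{proof}
Let $b_1,b_2$ be the standard basis of $\R^2$. For $q\in X$ let $D_k(q)$ be the distance from $q$ to its image under the translation $w\mapsto w+\delta b_k$, and put $D=D_1+D_2$. Consider the segment formed by the points $q_t=(t,i,0,0)$, $|t|\leq1$. For small $\delta$, near this segment the distances $D_k$ are smaller than the injectivity radius of $X$. So they are smooth there, and each is realized by a unique geodesic.

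As $\delta\to0$, we have $D(q_t)/\delta\to2a(t)$ uniformly on $[-1,1]$. Since $a(0)>a(\pm1)$, for small $\delta$ the function $t\mapsto D(q_t)$ attains its maximum at an interior point $t_*$. We claim that $q_*=q_{t_*}$ is a critical point of $D$.

The derivative in $t$ vanishes by the choice of $t_*$. The derivatives in $w$ and $s$ vanish because $D$ is invariant under translations of these variables. Finally, consider the isometry defined by $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)\in\SL(\R)$. It conjugates the translations by $\delta b_1$ and $\delta b_2$ to the translations by $\delta b_2$ and $-\delta b_1$. An isometry and its inverse have the same displacement function, so $J$ preserves $D$. It fixes $q_*$ and acts on $T_i\HH$ as multiplication by $-1$. Hence the derivative of $D$ in $z$ vanishes as well.

The two geodesics realizing $D_1(q_*)$ and $D_2(q_*)$ project to two geodesic loops in $M$ with a common base point. By the first variation formula, the sum of their four outgoing unit tangent vectors is the image of $-\nabla D(q_*)=0$.
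\end{proof}

\section{Finite volume without short periodic geodesics.}

In this section we prove Theorem \ref{short}. We move flat tori along a straight line in the space of inner products. The directions whose length is stationary are then the same at all times, and we arrange that none of them is rational.

For $R>0$ put $\beta(t)=\tanh(t/R)$. On $\R\times\R^{n-2}\times\R$, with coordinates $(t,u,v)$, consider the metric
\[
dt^2+(1+\beta(t))\,|du|^2+(1-\beta(t))\,dv^2 .
\]
Divide the last two factors by the lattice $\delta(\Z^{n-2}\times2^{1/4}\Z)$. The quotient is diffeomorphic to $\R\times T^{n-1}$. It is complete, because $t$ is proper and $1$-Lipschitz. Its volume equals
\[
2^{1/4}\delta^{n-1}\int_{-\infty}^\infty(1+\beta)^{(n-2)/2}(1-\beta)^{1/2}\,dt .
\]
For $n\geq3$ the integrand decays exponentially at both ends. So for every $R$ we can choose $\delta$ to make the volume equal to $1$. The logarithmic derivatives of the warping functions $\sqrt{1\pm\beta}$ are $\pm(1\mp\beta)/(2R)$. They are $O(R^{-1})$, and their derivatives are $O(R^{-2})$. Hence the sectional curvature is $O(R^{-2})$, independently of $\delta$.

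Theorem \ref{short} now follows by taking $R$ large in the next lemma.

\begin{lemma}
Every periodic geodesic of this metric has length at least $\sqrt2\,\pi R$.
\end{lemma}

\begin{proof}
Consider a periodic geodesic of length $\ell$. The momenta $P=(1+\beta)\dot u$ and $Q=(1-\beta)\dot v$ are constant along it, and
\begin{equation}\label{tt}
\ddot t=\tfrac12\beta'(t)\bigl(|\dot u|^2-\dot v^2\bigr).
\end{equation}

Suppose first that $t$ is constant. Then $\dot u$ and $\dot v$ are constant, and $\ell(\dot u,\dot v)$ is a non-zero lattice vector $\delta(j,2^{1/4}k)$ with $j\in\Z^{n-2}$ and $k\in\Z$. Since $\beta'>0$, equation \eqref{tt} gives $|j|^2=\sqrt2\,k^2$. This is impossible.

So $t$ is not constant. Put
\[
U(t)=\frac{|P|^2}{1+\beta(t)}+\frac{Q^2}{1-\beta(t)}
=\frac{|P|^2}2\bigl(1+e^{-2t/R}\bigr)+\frac{Q^2}2\bigl(1+e^{2t/R}\bigr).
\]
Then $\dot t^2+U(t)=1$, and \eqref{tt} becomes $\ddot t=-\frac12U'(t)$. Along the geodesic $U''\leq4U/R^2\leq4/R^2$. The function $\dot t$ is $\ell$-periodic and has mean zero. Wirtinger's inequality and integration by parts give
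\[
\Bigl(\frac{2\pi}{\ell}\Bigr)^2\int_0^\ell\dot t^2\,d\tau\leq\int_0^\ell\ddot t^2\,d\tau
=\frac12\int_0^\ell U''(t)\,\dot t^2\,d\tau\leq\frac2{R^2}\int_0^\ell\dot t^2\,d\tau .
\]
As $\dot t$ does not vanish identically, $\ell\geq\sqrt2\,\pi R$.
\end{proof}

\end{document}
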